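\documentclass{amsart}
\usepackage{amssymb}
\usepackage[round]{natbib}

\newtheorem{Theorem}{Theorem}
\newtheorem{Proposition}{Proposition}
\newtheorem{Lemma}{Lemma}
\newtheorem{Corollary}{Corollary}

\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\FF}{\mathcal{F}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\Var}{\mathrm{Var}}

\begin{document}

\title[The Price of a Turn]{Sequential Selection of a Unimodal Subsequence:
the Price of a Turn and a Central Limit Theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that optimal sequential selection of a unimodal subsequence from $n$
independent observations with a common continuous distribution has expected length
$2\sqrt n-\frac1{12}\log n+\mathrm{const}+\frac{\log n}{8\sqrt n}+O(n^{-1/2})$.
More generally, we expand the mean for subsequences with $d$ turns, uniformly in
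$d$, and we find that each turn costs an explicit constant $\kappa=0.2696\ldots$.
We also determine the variance up to $O(d+1)$ and prove asymptotic normality
whenever $d=o(n)$. This settles two conjectures of Arlotto and Steele for every $d$.
\end{abstract}
\maketitle

\section{Introduction}

A theorem of \citet{SS} says that a person who inspects $n$ independent,
identically and continuously distributed observations one at a time, and who must
keep or discard each one on the spot, can at best expect to assemble an increasing
subsequence of length about $\sqrt{2n}$. Thirty years later, \citet{AS} allowed the
subsequence to change direction $d$ times. The case $d=1$ is that of a unimodal
subsequence. If $U_n^{d}$ denotes the length selected by the policy that maximizes
the mean, their result for fixed $d$ is
\begin{equation}\label{eq:AS}
\sqrt{2(d+1)n}-O(n^{1/4})<\E[U^d_n]<\sqrt{2(d+1)n}.
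\end{equation}
They also proved that $\Var[U^d_n]\le\E[U^d_n]$, and they conjectured that
\begin{equation}\label{eq:conj}
\Var[U^d_n]\sim\frac13\,\E[U^d_n]
\qquad\text{and}\qquad
\frac{\sqrt3\,\bigl(U^d_n-\sqrt{2(d+1)n}\bigr)}{(2(d+1)n)^{1/4}}
\Longrightarrow\mathcal N(0,1).
\end{equation}

The monotone case $d=0$ has since seen much progress. \citet{ANS} proved
\eqref{eq:conj} for $d=0$, and they determined the mean and the variance up to
$O(\log n)$. \citet{AWX} gave a simple policy that is within $O(\log n)$ of optimal,
and \citet{Sek} obtained
\begin{equation}\label{eq:Sek}
\E[U^0_n]=\sqrt{2n}-\tfrac1{12}\log n+O(1).
\end{equation}
The central limit theorem was recently extended by \citet{AKX} to sequential
knapsack problems with more general weight distributions.

Still more is known when the observations arrive at the times of a unit rate
Poisson process on $[0,t]$. Refining the work of \citet{BD1,BD2}, \citet{GS} showed
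that the optimal expected length $v(t)$ of an increasing subsequence satisfies
\begin{equation}\label{eq:GS}
v(t)=\sqrt{2t}-\tfrac1{12}\log t+c^*+O(t^{-1/2})
\end{equation}
for a constant $c^*$. They also found the next term, and they expanded the variance,
which begins with $\frac13\sqrt{2t}+\frac1{72}\log t$. None of these papers treats
subsequences that turn, and for $d\ge1$ we know of no earlier improvement of
\eqref{eq:AS} or proof of \eqref{eq:conj}.

\subsection*{Main Results}

A sequence is \emph{$d$-modal} if it is a concatenation of at most $d+1$ monotone
blocks that alternate in direction, the first block being increasing. A policy
selects such a subsequence of $X_1,\dots,X_n$ at stopping times of the filtration
$\FF_i=\sigma\{X_1,\dots,X_i\}$. The optimal policy is unique up to null sets, and
$U^d_n$ is the number of its selections. We always write $m=d+1$. Below, $c$ and $C$
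denote positive absolute constants that may change from line to line, and
\emph{all implied constants are absolute}.

The mean involves one new number. Let
\begin{equation}\label{eq:s}
s(t)=\frac2{\sqrt3}\,e^{t/2}\sin\frac{\sqrt3\,t}2,
\end{equation}
let $t_*=0.7403\ldots$ be the least positive root of $s(t)=1$, and put
\begin{equation}\label{eq:kappa}
b=s'(t_*)=1.6604\ldots,\qquad \kappa=\frac{2b^3+3b^2-15}9=0.2696\ldots.
\end{equation}

\begin{Theorem}[Expansion of the Mean]\label{th:mean}
For all $0\le d<n$, with $z=\sqrt{n/(2m)}$ and with $c^*$ as in \eqref{eq:GS},
\[
\E[U^d_n]=\sqrt{2mn}-\kappa d-\frac{\log(mn)}{12}+c^*+\frac{\log z}{8z}
+O\Bigl(\frac{\log(2m)}z+me^{-cz}\Bigr).
\]
In particular, for unimodal subsequences,
\[
\E[U^1_n]=2\sqrt n-\frac{\log(2n)}{12}+c^*-\kappa+\frac{\log n}{8\sqrt n}+O(n^{-1/2}).
\]
\end{Theorem}

For fixed $d$, the uncertainty of order $n^{1/4}$ in \eqref{eq:AS} is thus reduced
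to order $n^{-1/2}$. Even for $d=0$ the theorem adds two terms to \eqref{eq:Sek},
and it shows that the fixed sample problem and the Poisson problem have the same
constant term.

\begin{Theorem}[Expansion of the Variance]\label{th:var}
For all $0\le d<n$,
\[
\Var[U^d_n]=\frac13\,\E[U^d_n]+\frac{\log n}{24}+O(m)
=\frac13\sqrt{2mn}+\frac{\log n}{72}+O(m).
\]
\end{Theorem}

\begin{Theorem}[Central Limit Theorem]\label{th:clt}
If $n\to\infty$ and $d=d(n)=o(n)$, then
\[
\frac{\sqrt3\,\bigl(U^d_n-\E[U^d_n]\bigr)}{(2mn)^{1/4}}\Longrightarrow\mathcal N(0,1).
\]
\end{Theorem}

\begin{Corollary}[The Arlotto--Steele Conjectures]\label{co:conj}
Both assertions in \eqref{eq:conj} hold for every fixed $d\ge0$.
\end{Corollary}

\medskip
\noindent{\sl Organization of the Proofs.}
\smallskip

Section \ref{se:mean} proves Theorem \ref{th:mean}. We lay the $d+1$ blocks end to
end, so that the state becomes one real number. On the last block we compare the
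value function with $v$ after a change of clock. Near a turn, the Bellman equation
has a stationary limit, and the \emph{inverse} of its solution satisfies a renewal
equation; this produces $\kappa$. These pieces are then joined into an upper and a
lower barrier. Comparison with test functions was used for monotone selection by
\citet{BG}, \citet{Sek} and \citet{GS}. The additional task here is to get through
the turns, and through the passage to discrete time, without losing a constant.

Section \ref{se:var} proves Theorems \ref{th:var} and \ref{th:clt} by estimating the
increments of the martingale of \citet{AS}. Section \ref{se:mono} supplies a
monotonicity lemma that both sections use. Section \ref{se:special} draws some
consequences for growing $d$, and Section \ref{se:open} states two open problems.

\section{Mean Expansion: Proof of Theorem \ref{th:mean}}\label{se:mean}

\subsection*{The Unfolded State}

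We may take the $X_i$ to be uniform on $[0,1]$, and we regard $0$ as the last
selected value until a selection is made. Suppose that $j$ turns remain, and that
the last selected value is at distance $x$ from the endpoint of $[0,1]$ toward which
the current block is heading. We call $\ell=j+x$ the \emph{room}. (For $d=1$ it is
$2$ minus the bookkeeping function of \citealp{AS}.) The initial room is $m$.
Whenever we write $\ell=j+x$, it is understood that $j$ is an integer and $0<x\le1$.

Consider an observation at distance $x'$ from the same endpoint. If $x'<x$,
selecting it leaves room $j+x'$. If $x'>x$, selecting it uses a turn and leaves room
$(j-1)+(1-x')$. The room on offer therefore has density one on the set
\[
\cA(\ell)=[j,j+x]\cup[j-1,j-x]\quad(j\ge1),\qquad \cA(\ell)=[0,x]\quad(j=0).
\]
Let $V_k(\ell)$ be the optimal expected number of selections from $k$ observations
with room $\ell$, so that $\E[U^d_n]=V_n(m)$. The Bellman equation reads $V_0=0$ and
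\begin{equation}\label{eq:bellman}
V_{k+1}=TV_k,\qquad Tf=f+Hf,\qquad
Hf(\ell)=\int_{\cA(\ell)}\bigl(1+f(y)-f(\ell)\bigr)_+\,dy .
\end{equation}
Since $\cA(\ell)\subset[0,\ell]$ has measure at most one, for any constant $a$ we have
\begin{equation}\label{eq:comp}
f\le\tilde f+a\ \text{ on }[0,\ell]\quad\Longrightarrow\quad
Tf\le T\tilde f+a\ \text{ on }[0,\ell].
\end{equation}
The following lemma is proved in Section \ref{se:mono}.

\begin{Lemma}[Monotonicity]\label{lm:mono}
The function $V_k$ is Lipschitz, strictly increasing on $[0,k]$, and equal to $k$ on
$[k,\infty)$. The increment $p_k(\ell)=V_{k+1}(\ell)-V_k(\ell)=HV_k(\ell)$ is
nondecreasing in $\ell$ and nonincreasing in $k$.
\end{Lemma}

To a time $t$ and a room $\ell$ we attach the two scales
\[
z=z(t,\ell)=\sqrt{t/(2\ell)},\qquad N=N(t,\ell)=\sqrt{2t\ell}=2\ell z=t/z.
\]
Roughly speaking, $N$ is the value and $1/z$ is the length of the acceptance
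interval. In statements about $V_k(\ell)$ they are evaluated at $(k,\ell)$.

If $f(\ell)=a\ell$ with $a>0$, then $Hf\le1/(2a)$, so \eqref{eq:comp} gives
$V_k(\ell)\le a\ell+k/(2a)$. The choice $a=z$ recovers the familiar bound
\begin{equation}\label{eq:upper}
V_k(\ell)\le N .
\end{equation}

\subsection*{The Last Block (A Change of Clock)}

We use the following facts about the Poisson problem. By \citet{BD1}, $v$ is
increasing and concave, $v(0)=0$, and $v'(t)=\int_0^1(1+v(ty)-v(t))_+\,dy$. For
$t\le1$ one has $v'(t)=(1-e^{-t})/t$. \citet[Section 7 of the arXiv version]{GS}
show that the first two derivatives of $r\mapsto v(r^2)$ are $\sqrt2+O(r^{-1})$ and
$O(r^{-2})$. Thus $v'$ and $v''$ are bounded, and for all $t>0$
\begin{equation}\label{eq:vder}
v'(t)=(2t)^{-1/2}+O(t^{-1}),\qquad v''(t)=-(2t)^{-3/2}+O(t^{-2}).
\end{equation}
If we put $v_t(x)=v(tx)$ for $0\le x\le1$, the equation for $v$ becomes
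$Hv_t(x)=xv'(tx)$.

\begin{Proposition}[De-Poissonization]\label{pr:clock}
For $n\ge1$ and $0\le x\le1$ one has $V_n(x)\ge v(nx)$ and
\[
V_n(x)=v\bigl((n+\tfrac18\log n)\,x\bigr)+O(n^{-1/2}).
\]
\end{Proposition}

The inequality $V_n(1)\ge v(n)$ is due to \citet{ANS}.

\begin{proof}
Concavity and Taylor's formula give, for integers $i\ge0$ and $y\le x$,
\[
0\le Tv_i(y)-v_{i+1}(y)\le C\min\{x^2,\,x^{1/2}i^{-3/2}\}.
\]
The right side has sum $O(x)$ over $i$. By \eqref{eq:comp} there is therefore a
constant $C_0$ with
\begin{equation}\label{eq:crudeclock}
v(kx)\le V_k(x)\le v(kx)+C_0x\qquad\text{for all }k\ge0 .
\end{equation}

We refine this with two estimates. First, if $t\ge1$ and $0\le\theta=O(1/t)$, then
\eqref{eq:vder} gives, uniformly in $x$,
\begin{equation}\label{eq:clock1}
v_{t+1+\theta}(x)=Tv_t(x)+\Bigl(\theta-\frac1{4t}\Bigr)\sqrt{\frac x{2t}}+O(t^{-2}).
\end{equation}
Second, there is a constant $C_1$ such that $f(x)=v_t(x)+\lambda x$, with
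$0\le\lambda\le C_0$, satisfies
\begin{equation}\label{eq:clock2}
Hf(x)\le Hv_t(x)-\frac{\lambda x}t+\frac{C_1\lambda}t\sqrt{\frac x{2t}} .
\end{equation}
To see this, let $(x-q,x)$ be the interval on which the integrand of $Hf(x)$ is
positive. Then $Hf(x)\le Hv_t(x)-\lambda q^2/2$. When $tx$ is bounded,
\eqref{eq:clock2} follows just by taking $C_1$ large. When $tx$ is large, concavity
gives $q\le1/(tv'(tx))\le2\sqrt{x/t}\le x/2$, so by \eqref{eq:vder}
\[
1=f(x)-f(x-q)=q\bigl(\sqrt{t/(2x)}+O(1/x)\bigr).
\]
Hence $q^2/2=(x/t)(1+O((tx)^{-1/2}))$, and \eqref{eq:clock2} follows again.

Now let $K=\lceil\sqrt n\,\rceil$. For $B\in\{0,C_0\}$ and $k\ge K$, define
\[
t_K=K,\qquad t_{k+1}=t_k+1+\frac1{4t_k}+\frac{C_1BK}{t_k^2},\qquad
f_k(x)=v(t_kx)+\lambda_kx,\quad\lambda_k=\frac{BK}{t_k}.
\]
We have $\lambda_{k+1}-\lambda_k=-\lambda_k/t_k+O(t_k^{-2})$ and $t_k\ge k$. For
$B=C_0$, the estimates \eqref{eq:crudeclock}--\eqref{eq:clock2} give $V_K\le f_K$ and
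$Tf_k\le f_{k+1}+Ck^{-2}$, so $V_n\le f_n+C/K$. For $B=0$ they give $V_K\ge f_K$ and
$Tf_k\ge f_{k+1}-Ck^{-2}$, so $V_n\ge f_n-C/K$. In both cases $t_k=k+O(\log(2k))$,
and therefore
\[
t_n=n+\tfrac14\log(n/K)+O(1)=n+\tfrac18\log n+O(1).
\]
Since $\lambda_n=O(n^{-1/2})$ and $xv'(tx)=O(t^{-1/2})$, the proof is complete.
\end{proof}

We also need a rough bound for large rooms:
\begin{equation}\label{eq:rough}
|V_k(\ell)-N|\le C\ell\log z\qquad\text{if }\ell\ge1\text{ and }z\ge2 .
\end{equation}
Since $k=2z^2(j+x)$, one can devote $\lfloor2z^2x\rfloor$ observations to the current
block and $\lfloor2z^2\rfloor$ to each later block. By \eqref{eq:crudeclock} and
\eqref{eq:GS}, this gives
\[
V_k(\ell)\ge v(\lfloor2z^2x\rfloor x)+j\,v(\lfloor2z^2\rfloor)\ge2z\ell-C(j+1)\log z,
\]
and \eqref{eq:rough} follows with the help of \eqref{eq:upper}.

\subsection*{The Profile of a Turn}

When $j\ge1$, a selection lowers the room by an amount in $[0,x]\cup[2x,1+x]$. The
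gap $(x,2x)$ matters when $x$ is comparable with the length of the acceptance
interval. On that scale, the set of available decrements becomes
\[
D(\xi)=[0,\xi]\cup[2\xi,\infty).
\]

\begin{Proposition}[Turning Profile]\label{pr:turn}
There are $\gamma\in(0,1)$ and a Lipschitz function $\psi$ on $\mathbb R$, equal to
$\kappa$ on $(-\infty,0]$, such that $|\psi(\xi)|+|\psi'(\xi)|\le Ce^{-2\gamma\xi}$
for almost every $\xi>0$, and
\begin{equation}\label{eq:turn}
\int_{D(\xi)}\bigl(1-y+\psi(\xi-y)-\psi(\xi)\bigr)_+\,dy=\frac12
\qquad\text{for all }\xi>0 .
\end{equation}
\end{Proposition}

Here and in Section \ref{se:var} we use the renewal density $u$ of the uniform
distribution on $[0,1]$. It vanishes for $r<0$, it equals $e^r$ on $(0,1)$, and
$u(r)=\int_{r-1}^ru$ for $r>1$. For $r>0$ one has
\begin{equation}\label{eq:u}
1\le u(r)\le e,\qquad u(r)=2+O(e^{-cr});
\end{equation}
see \citet[Section VII.2]{Asm} for the exponential rate. For locally bounded
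functions $\phi$ and $g$ that vanish on the negative half-line, the renewal equation
\begin{equation}\label{eq:renewal}
\phi(r)-\int_{r-1}^r\phi(y)\,dy=g(r)
\end{equation}
is equivalent to $\phi=g+u*g$.

The link with our problem is as follows. Let $w$ be continuous and strictly
increasing with $w(0)=0$, and let $\phi$ be its inverse, extended by zero to the
negative half-line. Integration over level sets gives
\begin{equation}\label{eq:inverse}
\int_0^{\phi(r)}\bigl(1+w(y)-r\bigr)_+\,dy=\int_0^1\bigl(\phi(r)-\phi(r-h)\bigr)\,dh,
\end{equation}
and this is the left side of \eqref{eq:renewal}.

\begin{proof}[Proof of Proposition \ref{pr:turn}]
The function \eqref{eq:s} satisfies $s''=s'-s$, $s(0)=0$ and $s'(0)=1$. Since
$s(1)>1$, we have $t_*<1$. Put $\omega(t)=\int_0^ts$ and $\omega_*=\omega(t_*)<1$.
Then $s'=1+s-\omega$, so on $[0,t_*]$ we have $s''=1-\omega>0$, and $s$ increases
from $0$ to $1$. Define a continuous nondecreasing function $g$ by
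\[
g(\omega(t))=s(t)-\tfrac12s(t)^2\quad(0\le t\le t_*),\qquad
g(r)=\tfrac12\quad(r\ge\omega_*),
\]
and let $\phi=g+u*g$.

On $[0,\omega_*]$ the solution of \eqref{eq:renewal} is
$\phi(\omega(t))=s-\omega=s'-1$. Indeed, with this choice both sides of
\eqref{eq:renewal} vanish at $t=0$ and have $t$-derivative $s'-ss'$. Hence
$\phi'=(1-\omega)/s\ge1-\omega_*$ on $(0,\omega_*)$. For $r>\omega_*$ we have
$\phi'(r)=\int u(r-y)\,dg(y)$, which by \eqref{eq:u} is at least $1/2$ and equals
$1+O(e^{-cr})$. Thus $\phi$ has a Lipschitz inverse $w$ on $[0,\infty)$, and
$\phi(r)=r+\kappa_0+O(e^{-cr})$ for some constant $\kappa_0$.

The quantity $r+\phi(r)$ equals $s(t)$ at $r=\omega(t)\le\omega_*$, and it exceeds
$1$ for $r>\omega_*$. Consequently
\begin{equation}\label{eq:gturn}
g(r)+\tfrac12\bigl(1-r-\phi(r)\bigr)_+^2=\tfrac12\qquad\text{for all }r\ge0 .
\end{equation}
Set $w(\xi)=\xi$ for $\xi\le0$, and let $\psi(\xi)=w(\xi)-\xi+\kappa_0$. This function
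has the required decay. With $r=w(\xi)$, the integrand in \eqref{eq:turn} is
$(1+w(\xi-y)-r)_+$. Its integral over $[0,\xi]$ is $g(r)$ by \eqref{eq:inverse}, and
its integral over $[2\xi,\infty)$ is $\frac12(1-r-\xi)_+^2$. So \eqref{eq:turn}
follows from \eqref{eq:gturn}.

It remains to identify $\kappa_0$. For $R>1$, integration of \eqref{eq:renewal} over
$[0,R]$ gives
\[
\int_{R-1}^R(1-R+y)\phi(y)\,dy=\int_0^Rg=\frac{R-I}2,\qquad
I=\int_0^{t_*}s(1-s)^2\,dt.
\]
The left side is $\frac12(R+\kappa_0)-\frac16+o(1)$, so $\kappa_0=\frac13-I$. From
$s''=s'-s$ one checks that $s$, $s^2$ and $s^3$ have the antiderivatives
\[
s-s',\qquad s^2-ss'+\tfrac12(s')^2,\qquad
\tfrac79s^3-s^2s'+\tfrac23s(s')^2-\tfrac29(s')^3 .
\]
Therefore $I=2-\frac13b^2-\frac29b^3$, and $\kappa_0=\kappa$.
\end{proof}

\subsection*{Two Barriers}

Away from the turns, our approximation to $V_t(j+x)$ will be $G(t,j+x)-\kappa j$, where
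\[
G(t,\ell)=\sqrt{2t\ell}-\tfrac1{12}\log(t\ell)+c^*+\frac{\log z}{8z}.
\]
We add the turning profile, together with some small terms of a fixed sign
$\sigma\in\{+1,-1\}$ that absorb the errors. These involve a large constant $A$ and
a constant $M$ that is large in terms of $A$. Until $A$ and $M$ are fixed, no other
constant depends on them.

Let $h_j=\sum_{i=1}^j1/i$, with $h_0=0$, and define
\[
G_j(t,\ell)=G(t,\ell)+\sigma\Bigl\{\frac{2Ah_j+A^2\log(4\ell)}z+M^{1/2}\ell\,e^{-z/M}\Bigr\}.
\]
For $j\ge1$ put $a_j(t)=\partial_\ell G_j(t,j)$ and $\epsilon_j(t)=A/(j\,z(t,j))$, and let
\begin{equation}\label{eq:F}
F_t(j+x)=G_j(t,j+x)-\kappa j+\psi\bigl(a_j(t)x\bigr)-\sigma\epsilon_j(t)\,e^{-\gamma a_j(t)x}.
\end{equation}
On the last block we set $F_k=G_0(k,\cdot)$ on $[\frac12,1]$ and $F_k=V_k$ on $[0,\frac12)$.

\begin{Lemma}[Barrier Inequality]\label{lm:barrier}
If $A$ is large enough, and $M$ is large enough in terms of $A$, then
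\[
\sigma\bigl(F_{k+1}(\ell)-TF_k(\ell)\bigr)\ge0
\qquad\text{whenever }\ell>1\text{ and }z(k,\ell)\ge M .
\]
\end{Lemma}

\begin{proof}
\emph{Step 1: derivatives.}
Write $G_j=\sqrt{2t\ell}-\frac1{12}\log(t\ell)+c^*+R_j$, and consider the region where
$\max\{\frac12,j-1\}\le\ell\le j+1$ and $z\ge M$. There $t\ge z^2\ge M^2$, and $h_j$,
$\log(4\ell)$ and $\log z$ are $O(\log t)$. Put
\[
\beta=\frac1N+\frac{A^2\log t}t+\frac{M^{1/2}}z\,e^{-z/(2M)},\qquad
\cE=\frac1{tz}+\frac{e^{-z/M}}{z^2}.
\]
For large $M$, the quantity $\beta$ is uniformly small and $\beta^2/z=O(\cE)$. If we
apply at most three of the operators $t\partial_t$ and $\ell\partial_\ell$ to $R_j$,
the result is $O(\beta N)$. Hence
\begin{equation}\label{eq:der}
\begin{gathered}
\partial_\ell G_j=z-\frac1{12\ell}+\partial_\ell R_j=z(1+O(\beta)),\qquad
\partial_\ell^2G_j=-\frac z{2\ell}(1+O(\beta)),\\
\partial_\ell^3G_j=O(z/\ell^2),\qquad\partial_t\partial_\ell G_j=O(z/t),\qquad
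\partial_t^2G_j=O(1/(tz)).
\end{gathered}
\end{equation}
From now on we fix $k$ and $\ell=j+x$ as in the lemma, and we evaluate $z$, $N$,
$\beta$ and $\cE$ at $(k,\ell)$.

\emph{Step 2: the smooth part.} Let
\[
H^0=\int_0^{1/4}\bigl(1+G_j(k,\ell-y)-G_j(k,\ell)\bigr)_+\,dy .
\]
The integrand vanishes for $y>2/z$. Taylor's formula and \eqref{eq:der} give
\begin{align*}
H^0&=\frac1{2\partial_\ell G_j}+\frac{\partial_\ell^2G_j}{6(\partial_\ell G_j)^3}
+O\Bigl(\frac1{zN^2}\Bigr)\\
&=\Bigl(\frac1{2z}+\frac1{12k}-\frac\ell k\,\partial_\ell R_j\Bigr)-\frac1{6k}+O(\cE).
\end{align*}
They also give
$G_j(k+1,\ell)-G_j(k,\ell)=\frac1{2z}-\frac1{12k}+\partial_tR_j+O(\cE)$.
The operator $t\partial_t+\ell\partial_\ell$ annihilates every function of $z$, so
subtraction yields
\begin{equation}\label{eq:bulk}
G_j(k+1,\ell)-G_j(k,\ell)-H^0
=\sigma\Bigl(\frac{A^2}{kz}+\frac{M^{1/2}}{2z^2}\,e^{-z/M}\Bigr)+O(\cE).
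\end{equation}

\emph{Step 3: localization.}
Write $a=a_j(k)$, $\epsilon=\epsilon_j(k)$ and $\xi=ax$. For large $M$ we have
$z/2\le a\le2z$ and $2A/N\le\epsilon\le3A/N\le1/4$.

If $\max\{\frac12,j-1\}<\ell'\le\ell$, then $F_k(\ell')=G_j(k,\ell')-\kappa j+O(1)$,
so $F_k(\ell)-F_k(\ell')\ge\frac z2(\ell-\ell')-C$. The case $\ell'<\frac12$ arises
only for $j=1$, and then \eqref{eq:upper} gives $F_k(\ell')\le\sqrt k<F_k(\ell)-1$.
Thus only the points $\ell'=\ell-y/a$ with $y\le L$ contribute to $HF_k(\ell)$, where
$L$ is an absolute constant. We take $L\ge4+2\sup|\psi|$, and we may assume that
$L/a<1/4$.

Define
\[
J[f]=\int_{D(\xi)\cap[0,L]}\bigl(1-y+f(y)\bigr)_+\,dy .
\]
Let $\chi(\eta)=e^{-\gamma\eta}$ for $\eta>0$ and $\chi(\eta)=2$ for $\eta\le0$, and put
\begin{gather*}
f_1(y)=G_j(k,\ell-y/a)-G_j(k,\ell)+y,\\
f_2(y)=\psi(\xi-y)-\psi(\xi),\qquad f_3(y)=\chi(\xi-y)-\chi(\xi).
\end{gather*}
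For $y<\xi$, the definition \eqref{eq:F} says that
\[
F_k(\ell')-F_k(\ell)=-y+f_1(y)+f_2(y)-\sigma\epsilon f_3(y).
\]
For $\xi\le y\le L$ the same formula holds with an error $O(N^{-1}+e^{-cz})$. Indeed,
in that case $F_k(\ell')=G_{j-1}(k,\ell')-\kappa j+\kappa+O(e^{-cz})$, while
$\psi(\xi-y)=\kappa$ and $G_{j-1}(k,\ell')=G_j(k,\ell')-2\sigma\epsilon+O(1/N)$. That
case requires $\xi\le L$, so
\begin{equation}\label{eq:local}
aHF_k(\ell)=J[f_1+f_2-\sigma\epsilon f_3]+O\bigl(e^{-\gamma\xi}/N+e^{-cz}\bigr).
\end{equation}

\emph{Step 4: the profile.}
By \eqref{eq:der} and Proposition \ref{pr:turn}, on $[0,L]$ we have
\begin{equation}\label{eq:f12}
|f_1(y)|\le Cy(1+\xi)/N\le Cy,\qquad|f_2(y)|\le Cye^{-2\gamma\xi},
\end{equation}
and $J[f_2]=\frac12$. We claim that
\begin{equation}\label{eq:claim}
J[f_1+f_2]=aH^0+O(e^{-\gamma\xi}/N).
\end{equation}
If $\xi\le L$, both $J[f_1+f_2]$ and $aH^0$ equal $\frac12+O(1/N)$, which suffices.
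If $\xi>L$, then $J[f_1]=aH^0$ and $J[0]=J[f_2]$. Let $\alpha_i=\sup_{[0,L]}|f_i|$.
The expression
\[
(r+f_1+f_2)_+-(r+f_1)_+-(r+f_2)_++r_+
\]
has modulus at most $\min\{\alpha_1,\alpha_2\}$, and it vanishes unless
$|r|\le\alpha_1+\alpha_2$. Taking $r=1-y$ and integrating, we get
$|J[f_1+f_2]-aH^0|\le4\alpha_1\alpha_2$. Now \eqref{eq:claim} follows from \eqref{eq:f12}.

Next, $0\le f_3\le2$, and $f_3(y)\ge\gamma ye^{-\gamma\xi}$ for $y\le1$. By
\eqref{eq:f12} there is an absolute $y_0\in(0,1)$ such that
$1-y+f_1+f_2\ge\frac12\ge\epsilon f_3$ on $[0,y_0]$. The set $D(\xi)$ covers at least
half of this interval, so for either sign
\[
\sigma\bigl(J[f_1+f_2]-J[f_1+f_2-\sigma\epsilon f_3]\bigr)
\ge\epsilon\int_{D(\xi)\cap[0,y_0]}f_3\ge\frac{cA}N\,e^{-\gamma\xi}.
\]
Since $k/2\le aN\le2k$, this combines with \eqref{eq:local} and \eqref{eq:claim} to give
\begin{equation}\label{eq:layer}
\sigma\bigl(H^0-HF_k(\ell)\bigr)\ge\frac{cA-C}k\,e^{-\gamma\xi}-Ce^{-cz}.
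\end{equation}

\emph{Step 5: conclusion.}
For $k\le t\le k+1$ we have $a_j'(t)x=O(\xi/k)$ by \eqref{eq:der}. Over this interval
the last two terms of \eqref{eq:F} therefore change by $O(e^{-\gamma\xi}/k)$ and
$O(A/(kz))$, respectively. Also, $e^{-cz}=O(\cE)$ for large $M$. Adding
\eqref{eq:bulk}, multiplied by $\sigma$, to \eqref{eq:layer}, we find
\[
\sigma\bigl(F_{k+1}(\ell)-TF_k(\ell)\bigr)\ge
\frac{A^2-CA}{kz}+\frac{M^{1/2}-C}{2z^2}\,e^{-z/M}+\frac{cA-C}k\,e^{-\gamma\xi}.
\]
All three terms are nonnegative when $A$ and then $M$ are large.
\end{proof}

\subsection*{Final Argument for the Mean}

\begin{Proposition}\label{pr:value}
There is an absolute constant $M$ such that, if $\ell=j+x\ge\frac12$ and $z\ge M$, then
\[
V_k(\ell)=G(k,\ell)-\kappa j+O\Bigl(e^{-czx}+\frac{\log(4\ell)}z+\ell e^{-cz}\Bigr).
\]
\end{Proposition}

\begin{proof}
We show by induction on $k$ that $\sigma(F_k(\ell)-V_k(\ell))\ge0$ whenever
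$z(k,\ell)\ge M$. This is trivial for $\ell<\frac12$. For $\frac12\le\ell\le1$,
Proposition \ref{pr:clock} with \eqref{eq:GS} and \eqref{eq:vder} gives
\[
V_k(\ell)=v(k\ell)+\frac{\log k}{16z}+O(1/z)=G(k,\ell)+O(1/z).
\]
The term $A^2\log(4\ell)/z$ in $G_0$ dominates this error when $A$ is large.

Suppose next that $\ell>1$ and $z(k-1,\ell)<M$, so that $M\le z\le2M$. We may assume
that $M\ge A^2$. By \eqref{eq:rough} and \eqref{eq:F},
\[
\sigma\bigl(F_k(\ell)-V_k(\ell)\bigr)\ge e^{-2}M^{1/2}\ell-C\ell\log M,
\]
which is positive for large $M$.

In the remaining case, $\ell>1$ and $z(k-1,\ell)\ge M$. Since $z$ is decreasing in
the room, the induction hypothesis holds on all of $[0,\ell]$. Lemma
\ref{lm:barrier} and \eqref{eq:comp} then give
$\sigma F_k(\ell)\ge\sigma TF_{k-1}(\ell)\ge\sigma V_k(\ell)$.

We now fix $A$ and $M$. The value $V_k(\ell)$ lies between the two barriers, and each
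barrier differs from $G(k,\ell)-\kappa j$ by at most the stated error.
\end{proof}

For $z\ge M$, Theorem \ref{th:mean} is the case $k=n$, $j=d$, $x=1$ of the
proposition. For $2^{-1/2}\le z<M$, the mean and all the terms of its expansion are
$O(m)$, so they are absorbed by $O(me^{-cz})$. \qed

\section{Variance and Normality: Proof of Theorems \ref{th:var} and \ref{th:clt}}\label{se:var}

Let $\ell_i$ be the room after $i$ observations under the optimal policy. At
\emph{step $i$} we write $k=n-i$ and $\ell=\ell_{i-1}=j+x$, and we evaluate $z$ and
$N$ at $(k,\ell)$. In this section $\xi=zx$. If selection of $X_i$ is feasible and
would leave room $\ell'$, we put
\[
Z_i=\bigl(1+V_k(\ell')-V_k(\ell)\bigr)_+,
\]
and otherwise we put $Z_i=0$. Then $0\le Z_i\le1$, and almost surely $X_i$ is
selected exactly when $Z_i>0$.

We use $\PP_i$, $\E_i$ and $\Var_i$ for conditioning on $\FF_{i-1}$, and we set
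\[
q_i=\PP_i(Z_i>0),\qquad\delta_i=\E_i[\ell_{i-1}-\ell_i].
\]
Since $\ell'$ has density at most one, we have
\begin{equation}\label{eq:pq}
\E_i[Z_i]=p_k(\ell)\le q_i,\qquad\delta_i\ge q_i^2/2 .
\end{equation}
As in \citet{AS}, the number of selections up to time $i$ plus $V_{n-i}(\ell_i)$ is a
martingale. By \eqref{eq:bellman} its increments are $Z_i-\E_i[Z_i]$, so
\begin{equation}\label{eq:mart}
U^d_n-\E[U^d_n]=\sum_{i=1}^n\bigl(Z_i-\E_i[Z_i]\bigr),\qquad
\E[U^d_n]=\E\sum_{i=1}^nq_i .
\end{equation}

The factor $1/3$ arises because a positive $Z_i$ is nearly uniform on $[0,1]$. To
record the first correction, we introduce
\[
\Lambda_i=\tfrac1{24}\log\bigl(1+(n-i)\ell_i\bigr),\qquad
\lambda_i=\E_i[\Lambda_{i-1}-\Lambda_i]\ge0,
\]
and we set $\Delta_i=\Var_i[Z_i]-q_i/3-\lambda_i$. Both theorems will follow from the bound
\begin{equation}\label{eq:goal}
\E\sum_{i=1}^n|\Delta_i|=O(m).
\end{equation}
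We call a step \emph{regular} if $N\ge2M_1m$, where $M_1$ is a large absolute
constant. At a regular step both $z$ and $N$ are at least $M_1$. Since $N$ decreases
with $i$, the regular steps form an initial segment.

\subsection*{Before the Last Turn}

\begin{Lemma}\label{lm:early}
At a regular step with $\ell>1$ one has $q_i\ge1/(4z)$ and
\[
|\Delta_i|\le C\bigl(q_ie^{-c\xi}+\delta_i\bigr).
\]
\end{Lemma}

\begin{proof}
By Lemma \ref{lm:mono}, for integers $1\le h\le k/2$,
\[
\frac{V_{k+h}(\ell)-V_k(\ell)}h\le p_k(\ell)\le\frac{V_k(\ell)-V_{k-h}(\ell)}h .
\]
Put $\theta=z^{-1/2}e^{-c\xi}+z^{-1}$ with a small $c$. At the times $k$ and
$k\pm h$, the error in Proposition \ref{pr:value} is $O(N\theta^2)$. Moreover
$\partial_tG=(1+O(1/z))/(2z)$. The choice $h=\lceil\theta k\rceil$ therefore gives
$2zp_k(\ell)=1+O(\theta)$. With $\rho=e^{-c\xi}+1/z$, we conclude that
\begin{equation}\label{eq:p}
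\frac1{4z}\le p_k(\ell)\le\frac1z,\qquad p_k(\ell)=\frac{1+O(\rho)}{2z}.
\end{equation}
This holds for every pair $(k,\ell)$ with $\ell>1$ and $z\ge M_1$. In particular,
$q_i\ge1/(4z)$.

We next recover the distribution of $Z_i$ from \eqref{eq:p}. Let $\phi$ be the inverse
of $y\mapsto V_k(j+y)-V_k(j)$, $0\le y\le x$. It is defined on $[0,W]$, where
$W=V_k(\ell)-V_k(j)$, and we extend it by zero to the left. Define $g$ on
$(-\infty,W]$ by \eqref{eq:renewal}. By \eqref{eq:inverse}, $g(r)$ is the part of
$HV_k(j+\phi(r))$ that comes from selections without a turn. Selections with a turn
contribute nothing when $r\ge1$. Thus, by Lemma \ref{lm:mono} and \eqref{eq:p},
\begin{equation}\label{eq:g}
0\le g\le1/z,\qquad g(r)=p_k(j+\phi(r))\quad\text{for }1\le r\le W .
\end{equation}
For $0\le h\le1$ and $r\le W$, the identity $\phi=g+u*g$ gives
\begin{equation}\label{eq:incr}
\phi(r)-\phi(r-h)=g(r)-g(r-h)+\int_0^\infty g(r-y)\bigl(u(y)-u(y-h)\bigr)\,dy .
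\end{equation}
By \eqref{eq:u}, the kernel $u(y)-u(y-h)$ is $O(e^{-cy})$ and has integral $2h$. It
follows first that $\phi(r)-\phi(r-1)\le C/z$, and hence that
\[
x-\phi(W-y)\le C(1+y)/z\qquad\text{for all }y\ge0 .
\]

Choose a small absolute $c_1>0$, and suppose that $c_1\xi\ge1$. For $0\le y\le c_1\xi$
the last bound gives $\phi(W-y-1)\ge x/2$, so $W-y>1$. We may then use \eqref{eq:g}
and apply \eqref{eq:p} at the room $j+\phi(W-y)$. After decreasing the constant $c$
in $\rho$, we obtain
\[
g(W-y)=\frac{1+O((1+y)\rho)}{2z}\qquad\text{for }0\le y\le c_1\xi .
\]
We insert this in \eqref{eq:incr} at $r=W$, and we use $0\le g\le1/z$ for
$y>c_1\xi$. Since $W>1$, no turn is accepted, and so
\[
\PP_i(Z_i>1-h)=\phi(W)-\phi(W-h)=\frac{h+O(\rho)}z\qquad\text{for }0\le h\le1 .
\]
Hence $zq_i=1+O(\rho)$ and $z\E_i[Z_i^2]=\frac13+O(\rho)$. Together with
$p_k(\ell)\le1/z\le4q_i$, this gives
\[
\bigl|\Var_i[Z_i]-q_i/3\bigr|\le C\bigl(q_ie^{-c\xi}+q_i^2\bigr).
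\]
The same bound holds when $c_1\xi<1$, because its left side never exceeds $q_i$.

Finally, $V_k(\ell_i)\ge V_k(\ell)-1\ge v(k)-1>\sqrt k$, so $\ell_i>\frac12$ by
\eqref{eq:upper}. Therefore $24\lambda_i\le1/k+2\delta_i$. Since
$1/k\le z^{-2}\le16q_i^2$, the lemma follows from \eqref{eq:pq}.
\end{proof}

\subsection*{After the Last Turn}

\begin{Lemma}\label{lm:late}
At a regular step with $\ell\le1$ one has
\[
|\Delta_i|\le C\Bigl(\frac1{kN}+\frac{\delta_i}{\sqrt\ell}\Bigr).
\]
\end{Lemma}

\begin{proof}
Put $t=k+\frac18\log k$, $a=tv'(t\ell)$ and $\eta=N^{-2}+k^{-1/2}$. Since
$N\le\sqrt{2k}$, we have $\eta=O(1/N)$, and \eqref{eq:vder} gives $a=z(1+O(1/N))$. By
Proposition \ref{pr:clock}, \eqref{eq:vder} and Taylor's formula,
\[
1+V_k(\ell-y/a)-V_k(\ell)=1-y-\frac{y^2}{2N}+O(\eta)\qquad\text{for }0\le y\le2 .
\]
The left side is decreasing in $y$, so
\[
aq_i=1-\frac1{2N}+O(\eta),\qquad a\,\E_i[Z_i^2]=\frac13-\frac1{12N}+O(\eta).
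\]
As $zN=k$, we obtain $\E_i[Z_i^2]-q_i/3=1/(12k)+O(\eta/z)$. On the other hand,
\begin{align*}
24\lambda_i&=\log\Bigl(1+\frac\ell{1+k\ell}\Bigr)
-\int_0^{q_i}\log\Bigl(1-\frac{ky}{1+k\ell}\Bigr)dy\\
&=\Bigl(\frac1k+\frac{q_i^2}{2\ell}\Bigr)\bigl(1+O(1/N)\bigr)
=\frac2k+O\Bigl(\frac1{kN}\Bigr).
\end{align*}
The terms $1/(12k)$ cancel in $\Delta_i$, and we are left with
\[
|\Delta_i|\le C\Bigl(\frac1{kN}+\frac1{z\sqrt k}\Bigr)+q_i^2 .
\]
Since $1/(z\sqrt k)=z^{-2}(2\ell)^{-1/2}\le Cq_i^2\ell^{-1/2}$, the lemma follows from
\eqref{eq:pq}.
\end{proof}

\subsection*{Final Argument for the Variance}

We now sum the errors to prove \eqref{eq:goal}. Let $\nu$ be the first step that is
not regular. Then $\nu\le n$, and $\nu-1$ is a stopping time. We always have
$|\Delta_i|\le q_i+\lambda_i$. So, by \eqref{eq:upper}, the steps $i\ge\nu$ contribute
at most
\[
\E\bigl[V_{n-\nu+1}(\ell_{\nu-1})+\Lambda_{\nu-1}\bigr]=O(m).
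\]

For the regular steps there are four sums to bound. Because the room decreases from
$m$, two of them are immediate:
\[
\E\sum_i\delta_i\le m,\qquad
\E\sum_i\frac{\delta_i}{\sqrt{\ell_{i-1}}}\le\int_0^m\frac{dy}{\sqrt y}=2\sqrt m .
\]
For the third, let $k_0\ge1$ be the value of $k$ at the last regular step. Every
regular step has $N\ge\sqrt{k/k_0}$, so along each path the sum of $1/(kN)$ over the
regular steps is at most $\sqrt{k_0}\sum_{k\ge k_0}k^{-3/2}\le3$.

For the fourth, let $\Theta_i$ be the value of $2j-e^{-c\xi}$ at step $i$, with $c$ as
in Lemma \ref{lm:early}. Within a block, $\xi=x\,z(k,j+x)$ is increasing in $k$, and
its $x$-derivative is at least $z/2$. A turn lowers $\Theta_i$ by at least one. Thus
$\Theta_i$ is nonincreasing, and its total decrease is at most $2m$. At a regular step
with $\ell>1$, there is conditional probability at least $q_i/2$ of a selection that
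lowers the room by at least $q_i/2\ge1/(8z)$. Such a selection either makes a turn or
lowers $\xi$ by at least $1/16$. Hence
\[
q_ie^{-c\xi}\le C\,\E_i[\Theta_i-\Theta_{i+1}],
\]
and these terms have expected sum $O(m)$. In view of Lemmas \ref{lm:early} and
\ref{lm:late}, this proves \eqref{eq:goal}.

Since $\E\sum_i\lambda_i=\Lambda_0$, we get from \eqref{eq:mart} and \eqref{eq:goal} that
\[
\Var[U^d_n]=\E\sum_{i=1}^n\Var_i[Z_i]=\tfrac13\E[U^d_n]+\tfrac1{24}\log(1+mn)+O(m).
\]
Theorem \ref{th:mean} implies that $\E[U^d_n]=\sqrt{2mn}-\frac1{12}\log n+O(m)$, and
both formulas of Theorem \ref{th:var} follow. \qed

\subsection*{Final Argument for the Central Limit Theorem}

Let $m=o(n)$ and $\mu=\E[U^d_n]$. Then $\mu\sim\sqrt{2mn}\to\infty$ and
$m+\log n=o(\mu)$. The variable $U^d_n-\sum_iq_i$ is a sum of martingale differences
with conditional variances at most $q_i$. By \eqref{eq:mart}, so is $U^d_n-\mu$. Both
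therefore have second moment at most $\mu$, and $\mu^{-1}\sum_iq_i\to1$ in
probability. By \eqref{eq:goal}, the sum $\sum_i(\lambda_i+|\Delta_i|)$ has mean
$O(m+\log n)$. Consequently,
\[
\frac3\mu\sum_{i=1}^n\Var_i[Z_i]\longrightarrow1\qquad\text{in probability}.
\]
A martingale array whose increments tend to zero uniformly, and whose conditional
variances sum to $1+o(1)$ in probability, has asymptotically standard normal sums
\citep[Corollary 3.1 and the remarks after it]{HH}. We apply this to the increments
$\sqrt{3/\mu}\,(Z_i-\E_i[Z_i])$ to obtain Theorem \ref{th:clt}. \qed

\section{Intermezzo: Monotonicity of the Value Functions}\label{se:mono}

Here we prove Lemma \ref{lm:mono}. For the monotone problem, the corresponding
properties and the derivative recursion below appear in \citet{ANS}.

If $\ell\ge k\ge1$, then $\cA(\ell)$ has measure one and lies in $[k-1,\infty)$. So
$V_k(\ell)=k$ by induction. Now suppose that $V_k$ is Lipschitz and strictly
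increasing on $[0,k]$. The set $\{y:V_k(y)=V_k(\ell)-1\}$ then has at most one point.
In particular, ties in \eqref{eq:bellman} have probability zero, which is why the
optimal policy is unique. The set $\cA(\ell)$ varies with $\ell$ in a Lipschitz way,
in the sense of measure, and this remains true at the integers. Hence $V_{k+1}$ is
Lipschitz.

Let $Q_k(\ell)\le1$ be the measure of $\{y\in\cA(\ell):V_k(\ell)-V_k(y)<1\}$. When we
differentiate \eqref{eq:bellman}, the moving endpoints $j+x$ and $j-x$ contribute $1$
and $-(1+V_k(j-x)-V_k(\ell))_+$. Thus, for almost every $\ell$,
\begin{equation}\label{eq:recursion}
V_{k+1}'(\ell)=\bigl(1-Q_k(\ell)\bigr)V_k'(\ell)+\min\{1,\,V_k(\ell)-V_k(j-x)\},
\end{equation}
where the minimum is read as $1$ when $j=0$. The minimum is positive for $\ell<k+1$,
so $V_{k+1}$ is strictly increasing on $[0,k+1]$. This proves the first assertion of
the lemma.

Next, $V_1'\ge0=V_0'$. If $V_k'\ge V_{k-1}'$ almost everywhere, then
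\begin{equation}\label{eq:super}
V_k(\ell)-V_k(y)\ge V_{k-1}(\ell)-V_{k-1}(y)\qquad\text{for all }y\le\ell .
\end{equation}
It follows that $Q_k\le Q_{k-1}$, and \eqref{eq:recursion} gives $V_{k+1}'\ge V_k'$.
By induction, each $p_k$ is nondecreasing in $\ell$. Finally, \eqref{eq:super} gives
$HV_k\le HV_{k-1}$, that is, $p_k\le p_{k-1}$. \qed

\section{Specializations: Few Turns and Many Turns}\label{se:special}

For fixed $d$, Theorem \ref{th:mean} gives
\[
\E[U^0_{(d+1)n}]-\E[U^d_n]\longrightarrow\kappa d\qquad\text{as }n\to\infty.
\]
So the right to turn $d$ times is worth as much as a sample that is $d+1$ times
larger, less a charge of $\kappa$ for each turn. The error in Theorem \ref{th:mean}
still tends to zero when $d=o(n/\log^2n)$, and throughout that range
\[
\E[U^d_n]=\sqrt{2mn}-\kappa d-\tfrac1{12}\log(mn)+c^*+o(1).
\]

The charge for turning also determines how far the centering in \eqref{eq:conj} can
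be used. The next statement contains Corollary \ref{co:conj}.

\begin{Corollary}
Let $d=o(n)$. Then the first assertion in \eqref{eq:conj} holds. The second holds if
and only if $d=o(n^{1/3})$.
\end{Corollary}

\begin{proof}
The first assertion follows from Theorem \ref{th:var}. By Theorem \ref{th:clt}, the
second is equivalent to $\E[U^d_n]-\sqrt{2mn}=o((mn)^{1/4})$. By Theorem
\ref{th:mean}, this difference is $-(\kappa+o(1))m+O(\log n)$. Since $\kappa>0$, the
condition is $m=o((mn)^{1/4})$, or $m^3=o(n)$.
\end{proof}

\section{Two Open Problems}\label{se:open}

For fixed $d$, Theorem \ref{th:var} leaves a bounded remainder in the variance.
\citet{GS} found that the corresponding remainder converges in the monotone Poisson
problem. It is natural to expect convergence here as well, with an explicit
contribution from each turn, but we have not proved this.

The second problem concerns the regime $d\sim\alpha n$ with $0<\alpha<1$. Theorem
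\ref{th:mean} gives
\[
n^{-1}\E[U^d_n]=\sqrt{2\alpha}-\kappa\alpha+O\bigl(e^{-c/\sqrt\alpha}\bigr)+o(1).
\]
In this regime the acceptance intervals no longer shrink, and the profiles of
successive turns overlap. Our estimates determine neither the exact dependence of the
mean on $\alpha$ nor the limit law.

\begin{thebibliography}{99}

\bibitem[Arlotto, Kuo and Xie(2026)]{AKX}
Arlotto, A., Kuo, Y.-T. and Xie, X. (2026), Reoptimization in the dynamic and
stochastic knapsack problem: from near-optimality to distributional equivalence,
arXiv:2611.37827.

\bibitem[Arlotto, Nguyen and Steele(2015)]{ANS}
Arlotto, A., Nguyen, V. V. and Steele, J. M. (2015), Optimal online selection of a
monotone subsequence: a central limit theorem, \emph{Stochastic Process. Appl.}
\textbf{125}, 3596--3622.

\bibitem[Arlotto and Steele(2011)]{AS}
Arlotto, A. and Steele, J. M. (2011), Optimal sequential selection of a unimodal
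subsequence of a random sequence, \emph{Combin. Probab. Comput.} \textbf{20}, 799--814.

\bibitem[Arlotto, Wei and Xie(2018)]{AWX}
Arlotto, A., Wei, Y. and Xie, X. (2018), An adaptive $O(\log n)$-optimal policy for
the online selection of a monotone subsequence from a random sample,
\emph{Random Structures Algorithms} \textbf{52}, 41--53.

\bibitem[Asmussen(2003)]{Asm}
Asmussen, S. (2003), \emph{Applied Probability and Queues}, 2nd edn, Springer, New York.

\bibitem[Baryshnikov and Gnedin(2000)]{BG}
Baryshnikov, Y. M. and Gnedin, A. V. (2000), Sequential selection of an increasing
sequence from a multidimensional random sample, \emph{Ann. Appl. Probab.}
\textbf{10}, 258--267.

\bibitem[Bruss and Delbaen(2001)]{BD1}
Bruss, F. T. and Delbaen, F. (2001), Optimal rules for the sequential selection of
monotone subsequences of maximum expected length, \emph{Stochastic Process. Appl.}
\textbf{96}, 313--342.

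\bibitem[Bruss and Delbaen(2004)]{BD2}
Bruss, F. T. and Delbaen, F. (2004), A central limit theorem for the optimal selection
process for monotone subsequences of maximum expected length,
\emph{Stochastic Process. Appl.} \textbf{114}, 287--311.

\bibitem[Gnedin and Seksenbayev(2021)]{GS}
Gnedin, A. and Seksenbayev, A. (2021), Asymptotics and renewal approximation in the
online selection of increasing subsequence, \emph{Bernoulli} \textbf{27}, 1851--1869;
arXiv:1904.11213.

\bibitem[Hall and Heyde(1980)]{HH}
Hall, P. and Heyde, C. C. (1980), \emph{Martingale Limit Theory and Its Application},
Academic Press, New York.

\bibitem[Samuels and Steele(1981)]{SS}
Samuels, S. M. and Steele, J. M. (1981), Optimal sequential selection of a monotone
sequence from a random sample, \emph{Ann. Probab.} \textbf{9}, 937--947.

\bibitem[Seksenbayev(2018)]{Sek}
Seksenbayev, A. (2018), Refined asymptotics in the online selection of an increasing
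subsequence, arXiv:1808.06300.

\end{thebibliography}

\end{document}
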